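\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rea}{\mathbb{R}}
\newcommand{\BBZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the Walsh model for $M^{q,*}$ Carleson]{A short proof of the bounds on the Walsh model for $M^{q,*}$ Carleson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oberlin's $L^q$ maximal-multiplier-norm extension of the Walsh Carleson-Hunt theorem, in its full range of exponents. The necessary form of Bourgain's multi-frequency lemma is proved by a stopping time and the Rademacher-Menshov inequality, and no estimate for variation in the frequency variable is used.
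\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real-valued function on $\rea^+=[0,\infty)$. For $k\in\BBZ$ and $\xi,x\in\rea^+$, its truncated partial Walsh-sums are
\[
\calS_k[f](\xi,x)=\sum_{P:\,|I_P|<2^k}\ip{f}{\phi_{P_l}}\phi_{P_l}(x)1_{\omega_{P_u}}(\xi),
\]
where $P$ runs over bitiles (definitions are recalled in Section \ref{defsection}). For given $k,\xi,x$ only finitely many terms are nonzero. Without the truncation the sum equals $(\hat f1_{[0,\xi)})^\vee(x)$, and the Walsh form of the Carleson-Hunt theorem bounds it in $L^p_x(L^\infty_\xi)$.

One can ask for more by freezing $x$ and viewing $\calS_k[f](\cdot,x)$ as a sequence of multipliers. Write $T_mg=(m\hat g)^\vee$ and
\[
\|m_k\|_{M^{q,*}}=\sup_{\|g\|_{L^q}=1}\big\|\sup_k|T_{m_k}g|\big\|_{L^q}.
\]
Demeter, Lacey, Tao, and Thiele \cite{DLTTw} bounded $\calS_k[f]$ in $L^p_x(M^{2,*}_{\xi,k})$ for $1<p<\infty$. The following result for $q<2$ is the main theorem of Oberlin \cite{O}.

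\begin{theorem}\label{main}
If $1<p<\infty$, $1<q<2$, and $\frac1p+\frac1q<\frac32$, then
\[
\|\calS_k[f](\xi,x)\|_{L^p_x(M^{q,*}_{\xi,k})}\le C_{p,q}\|f\|_{L^p}.
\]
\end{theorem}

Our purpose is to prove Theorem \ref{main} more simply. As in \cite{O}, which contains the only earlier proof known to us, we sort the bitiles by size and estimate, at each $x$, the contribution of a stack of $N$ trees with a loss of about $N^{1/q-1/2}$.

In \cite{O} the trees are first rearranged so that the frequency axis splits into $N$ intervals, each governed by one tree. The variation in $\xi$ of each tree is estimated. These estimates are then inserted into a hybrid of the multiplier theorem of Coifman, Rubio de Francia, and Semmes \cite{CRS} and a weighted version of a lemma of Bourgain \cite{B}. The weighted lemma is quoted from \cite{DLTTw}. There it is proved by a metric entropy argument for separated frequencies, followed by an induction of Rademacher-Menshov type over the scales at which the frequencies separate.

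Three observations let us dispense with these steps.

First, the Walsh projections in Bourgain's lemma remain nested orthogonal projections when the scale is replaced by a stopping time. We stop whenever the projection has moved by $\lambda$. Outside a small set this happens fewer than $N$ times, so the Rademacher-Menshov inequality applies at once (Lemma \ref{projlemma}). Neither separation nor entropy is involved.

Second, the weights can be removed in the same way. At the $N$ top frequencies, the multipliers move by $1/N$ only polynomially many times (Lemma \ref{L2lemma}).

Third, the whole sequence of multipliers coming from a stack is compatible with a single Calder\'on-Zygmund decomposition at the top frequencies. Hence the $L^q$ estimate needs no more information than the $L^2$ estimate, namely the variation in $k$ for each fixed $\xi$ (Proposition \ref{multprop}). Variation in $\xi$ never appears, and so the trees need not be rearranged or even made disjoint.

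Several ingredients are borrowed. From \cite{DLTTw} we take the pointwise strategy, the splitting of a multiplier into parts near to and far from the top frequencies, and the remark that essentially one tree contributes at each $(x,\xi)$. The multi-frequency Calder\'on-Zygmund decomposition is due to Nazarov, Oberlin, and Thiele \cite{NOT}, and we use its Walsh form much as in \cite{OT,O}. Measuring size by single tiles is standard in the Walsh setting; see \cite[Section 4]{D}. Greedy selection of jumps is familiar from proofs of L\'epingle's inequality, and the Rademacher-Menshov inequality has been applied to generations of dyadic intervals in other problems \cite{DTT,KL}. We have not seen Bourgain's lemma proved by combining the two.

Apart from elementary properties of Walsh functions, we quote only the classical inequalities listed in Section \ref{defsection}.

\subsection{Motivation}
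The Fourier counterpart of the $M^{2,*}$ bound was used in \cite{DLTT} to study the return times theorem. There $p$ and $q$ are the integrability exponents of functions on two dynamical systems, which explains the interest in lowering $q$. Our argument relies on the exact localization of Walsh wave-packets, and we make no claim about the Fourier case.

\subsection{Further results}
Let $M^{q,s}$ be defined like $M^{q,*}$, with the $s$-variation norm in $k$ in place of the supremum. A small change in the two stopping times recovers the stronger \cite[Theorem 1.2]{O}.

\begin{theorem}\label{mainvar}
For $p,q$ as in Theorem \ref{main} and $s>2$,
\[
\|\calS_k[f](\xi,x)\|_{L^p_x(M^{q,s}_{\xi,k})}\le C_{p,q,s}\|f\|_{L^p}.
\]
\end{theorem}

\subsection{Structure of the paper}
Section \ref{defsection} contains background. Section \ref{multsection} concerns only the multipliers and the test function $g$, and Section \ref{treesection} concerns only $f$. The two are combined in Section \ref{proofsection} to prove Theorem \ref{main}. Section \ref{varsection} is needed only for Theorem \ref{mainvar}.

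\subsection{Notational conventions}
Dyadic intervals are subsets of $\rea^+$ of the form $[n2^k,(n+1)2^k)$. A step function is a finite linear combination of their indicators. By density, multiplier norms may be computed by testing on step functions $g$. For a real sequence $a$ we put
\[
\|a\|_{V^r}=\sup_k|a_k|+\sup_{k_0<\dots<k_K}\Big(\sum_{i=1}^K|a_{k_i}-a_{k_{i-1}}|^r\Big)^{1/r}.
\]
Constants $C$ may depend on exponents, but on no other parameters.

\section{Background on the Walsh phase plane}\label{defsection}

Let $d_j(x)$ be the coefficient of $2^j$ in the binary expansion of $x$, taken to be terminating when possible. The Walsh characters and the Walsh-Fourier transform are
\[
w_\xi(x)=(-1)^{\sum_jd_j(\xi)d_{-1-j}(x)},\qquad \hat g(\xi)=\int_{\rea^+}w_\xi(x)g(x)\,dx.
\]
The transform is an isometry of $L^2$, is its own inverse, and preserves the class of step functions.

A product $P=I_P\times\omega_P$ of dyadic intervals is a tile if its area is $1$ and a bitile if its area is $2$. Halving $\omega_P$ splits a bitile into a lower tile $P_l$ and an upper tile $P_u$. For rectangles of either kind, $P\le P'$ means that $I_P\subset I_{P'}$ and $\omega_{P'}\subset\omega_P$. Two tiles which intersect are comparable.

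The wave-packet of a tile $I\times\omega$ is
\[
\phi_{I\times\omega}=|I|^{-1/2}1_Iw_\xi,\qquad\xi\in\omega.
\]
The choice of $\xi$ affects only the sign, which is immaterial. Disjoint tiles have orthogonal wave-packets. Let $D_k$ denote averaging over dyadic intervals of length $2^k$, let $Mg=\sup_kD_k|g|$, and abbreviate $g_\omega=T_{1_\omega}g$. If $I\times\omega$ is a tile, $|I|=2^k$, and $\xi\in\omega$, then
\begin{equation}\label{local}
g_\omega=\ip{g}{\phi_{I\times\omega}}\phi_{I\times\omega}=w_\xi D_k[w_\xi g]\qquad\text{on }I.
\end{equation}
In particular $|g_\omega|\le Mg$. See \cite{D,DLTTw} for these facts.

We use the weak $(1,1)$ and $L^2$ bounds for $M$, and the Marcinkiewicz interpolation theorem, including its restricted-type form \cite[Chapter V]{SW}. We also use the Rademacher-Menshov inequality: if $K\ge1$ and $h_0,h_1-h_0,\dots,h_K-h_{K-1}$ are pairwise orthogonal, then
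\begin{equation}\label{RM}
\big\|\max_{0\le i\le K}|h_i|\big\|_{L^2}\le C\log(2K)\|h_K\|_{L^2}.
\end{equation}
Finally, L\'epingle's inequality \cite{L} states that for $r>2$ and $1<v<\infty$
\begin{equation}\label{lep}
\|D_k[h](x)\|_{L^v_x(V^r_k)}\le C\|h\|_{L^v}.
\end{equation}
For $|I|=2^j$ let $\Delta_Ih=1_I(D_{j-1}-D_j)h$ be the Haar projection. If $\calI$ is a finite collection of dyadic intervals, then $H=\sum_{I\in\calI}\Delta_Ih$ satisfies $\|H\|_{L^v}\le C\|h\|_{L^v}$ by the unconditionality of the Haar system \cite{Bu}. The part of this sum with $|I|\le2^k$ is $H-D_kH$, so \eqref{lep} gives
\begin{equation}\label{haar}
\Big\|\sum_{I\in\calI,\ |I|\le2^k}\Delta_Ih(x)\Big\|_{L^v_x(V^r_k)}\le C\|h\|_{L^v}.
\end{equation}

\section{Multiplier estimates}\label{multsection}

Fix a set $\Xi\subset\rea^+$ of $N\ge1$ points. Let $U_k$ be the union of the dyadic intervals of length $2^{-k}$ which meet $\Xi$. We call a sequence of step functions $\{m_k\}_{k\in\BBZ}$ \emph{adapted to} $\Xi$ if
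\begin{itemize}
\item[(a)] $m_k$ is constant on each dyadic interval of length $2^{-k}$;
\item[(b)] $m_{k+1}=m_k$ outside $U_k$;
\item[(c)] for some $L\ge1$, $m_k=0$ when $k\le-L$ and $m_k=m_L$ when $k\ge L$.
\end{itemize}
We write $m_\infty=m_L$ and $T^*g=\sup_k|T_{m_k}g|$. Since the sets $U_k$ decrease,
\begin{equation}\label{support}
m_k-m_j\text{ is supported in }U_j\qquad\text{for }j\le k\le\infty.
\end{equation}
The goal of this section is the following estimate.

\begin{proposition}\label{multprop}
Let $1<q<2$ and $\alpha>\frac1q-\frac12$. There is an $r=r(q,\alpha)>2$ such that every sequence adapted to $\Xi$ satisfies
\[
\|m_k\|_{M^{q,*}}\le CN^\alpha\sup_{\xi\in\rea^+}\|m_k(\xi)\|_{V^r_k}.
\]
\end{proposition}

\subsection{A maximal projection lemma}
Put $\Pi_k=T_{1_{U_k}}$ and $\Pi^*g=\sup_k|\Pi_kg|$. For a dyadic interval $J$, let $W_J$ be the span of $\{1_Jw_\xi:\xi\in\Xi\}$, and let $\Pi_J$ be the orthogonal projection onto $W_J$. If $|J|=2^k$, the wave-packets of the tiles $J\times\omega$ with $\omega\subset U_k$ form an orthonormal basis of $W_J$. So by \eqref{local}, $\Pi_kg=\Pi_Jg$ on $J$. This basis has at most $N$ elements, each bounded by $|J|^{-1/2}$, and therefore
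\begin{equation}\label{bern}
\|h\|_{L^\infty}^2\le\frac N{|J|}\|h\|_{L^2}^2\quad(h\in W_J),\qquad\quad
\|\Pi_Jg\|_{L^2}^2\le\frac N{|J|}\|1_Jg\|_{L^1}^2.
\end{equation}
It is also clear from the definition that
\begin{equation}\label{nest}
1_JW_{J'}\subset W_J\qquad\text{when }J\subset J'.
\end{equation}
These properties suffice to prove a weak-type form of Bourgain's lemma.

\begin{lemma}\label{projlemma}
For $g\in L^2$ and $\lambda>0$,
\[
|\{\Pi^*g>\lambda\}|\le C\log^2(2N)\,\lambda^{-2}\|g\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may restrict to $|k|\le L$, and consider only intervals whose lengths lie between $2^{-L}$ and $2^L$. We construct successively finer partitions $\calJ_0,\calJ_1,\dots$ of $\rea^+$. Let $\calJ_0$ consist of the dyadic intervals of length $2^L$. Given $\calJ_i$, set
\[
h_i=\sum_{J\in\calJ_i}\Pi_Jg.
\]
To obtain $\calJ_{i+1}$, split each member of $\calJ_i$ into its maximal dyadic subintervals $J$ for which
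\[
\|\Pi_Jg-h_i\|_{L^\infty(J)}>\lambda\qquad\text{or}\qquad|J|=2^{-L}.
\]
The function $h_i$ is the orthogonal projection of $g$ onto $\bigoplus_{J\in\calJ_i}W_J$, and these spaces increase with $i$ by \eqref{nest}. Hence $h_0,h_1-h_0,h_2-h_1,\dots$ are pairwise orthogonal, and their squared norms sum to at most $\|g\|_{L^2}^2$.

Let $E$ be the union of the members of $\calJ_N$ longer than $2^{-L}$. For each $i<N$, $E$ is covered by the intervals $J\in\calJ_{i+1}$ longer than $2^{-L}$. For such a $J$, the function $1_J(h_{i+1}-h_i)$ belongs to $W_J$ and has supremum norm greater than $\lambda$. By \eqref{bern} its squared $L^2$ norm is at least $\lambda^2|J|/N$. Thus $\|h_{i+1}-h_i\|_{L^2}^2\ge\lambda^2|E|/N$, and summing over $0\le i<N$ gives
\[
|E|\le\lambda^{-2}\|g\|_{L^2}^2.
\]

Now let $y\notin E$, let $J$ be the dyadic interval of length $2^k$ containing $y$, and let $i\le N$ be the largest index such that $J$ lies in a member of $\calJ_i$. If $i=N$, then $J\in\calJ_N$ and $\Pi_kg(y)=h_N(y)$. If $i<N$, then $J$ strictly contains a member of $\calJ_{i+1}$, so $J$ fails the stopping condition. In both cases
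\begin{equation}\label{approx}
|\Pi_kg(y)-h_i(y)|\le\lambda.
\end{equation}
The set where $\max_{|k|\le L}|\Pi_kg|>2\lambda$ is therefore contained in $E\cup\{\max_{i\le N}|h_i|>\lambda\}$. We conclude by \eqref{RM} and Chebyshev's inequality.
\end{proof}

\subsection{An $L^2$ estimate for adapted multipliers}

\begin{lemma}\label{L2lemma}
For each $\epsilon>0$ there is an $r>2$ with the following property. If $\{m_k\}$ is adapted to $\Xi$ and $\|m_k(\xi)\|_{V^r_k}\le1$ for all $\xi\in\rea^+$, then
\[
|\{T^*g>\lambda\}|\le CN^{\epsilon}\lambda^{-2}\|g\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
Take $2<r\le3$. Set $k_0=-L$, and let $k_{i+1}$ be the least integer $k>k_i$ with
\[
\max_{\xi\in\Xi}|m_k(\xi)-m_{k_i}(\xi)|>1/N,
\]
or $k_{i+1}=\infty$ if there is none. If $k_K<\infty$, then
\[
KN^{-r}\le\sum_{\xi\in\Xi}\sum_{i<K}|m_{k_{i+1}}(\xi)-m_{k_i}(\xi)|^r\le N,
\]
so $K\le N^4$. Hence $k_{2^\ell}=\infty$, where $2^\ell$ is the least power of two exceeding $N^4$.

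Given $k\ge-L$, choose $i<2^\ell$ with $k_i\le k<k_{i+1}$. By \eqref{support} we have $m_k=m_\infty-1_{U_k}(m_\infty-m_k)$, and so
\begin{equation}\label{three}
T_{m_k}g=T_{m_\infty}g-\Pi_kT_{m_\infty-m_{k_i}}g+\Pi_kT_{m_k-m_{k_i}}g.
\end{equation}
On each of the at most $N$ intervals $\omega$ which form $U_k$, the function $m_k-m_{k_i}$ is a constant of modulus at most $1/N$. Since $|g_\omega|\le Mg$, the last term of \eqref{three} is bounded by $Mg$.

For the middle term, call a dyadic interval $B=[a,b)\subset[0,2^\ell)$ of length at least $1$ a \emph{block}, and put $\mu_B=m_{k_b}-m_{k_a}$. The maximal blocks in $[i,2^\ell)$ partition it and have distinct lengths. So $m_\infty-m_{k_i}$ is a sum of at most $\ell+1$ of the $\mu_B$, and
\begin{equation}\label{pointwise}
T^*g\le|T_{m_\infty}g|+Mg+(\ell+1)\max_B\Pi^*T_{\mu_B}g.
\end{equation}
For each $\xi$, H\"older's inequality and the variation hypothesis bound the sum of $|\mu_B(\xi)|^2$ over the blocks of any one length by $2^{\ell(1-2/r)}$. By Plancherel's theorem,
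\begin{equation}\label{blocks}
\sum_B\|T_{\mu_B}g\|_{L^2}^2\le(\ell+1)2^{\ell(1-2/r)}\|g\|_{L^2}^2.
\end{equation}
The first two terms on the right of \eqref{pointwise} have $L^2$ norm at most $C\|g\|_{L^2}$. Applying Lemma \ref{projlemma} to each $T_{\mu_B}g$ at height $\lambda/(\ell+1)$ and summing over $B$, we find
\[
|\{T^*g>3\lambda\}|\le C\log^2(2N)(\ell+1)^3\,2^{\ell(1-2/r)}\lambda^{-2}\|g\|_{L^2}^2.
\]
As $2^\ell\le2N^4$, it is enough to choose $r$ with $4(1-2/r)<\epsilon$.
\end{proof}

\subsection{Exponents below two}

\begin{proof}[Proof of Proposition \ref{multprop}]
Let $\epsilon=\alpha-\frac1q+\frac12$, take $r$ from Lemma \ref{L2lemma}, and normalize so that $\sup_\xi\|m_k(\xi)\|_{V^r_k}\le1$. Then $T^*$ is of weak type $(2,2)$ with constant $A=CN^{\epsilon/2}$. We will show that it is of weak type $(1,1)$ with constant $3N^{1/2}A$. Marcinkiewicz interpolation then bounds its $L^q$ norm by $CN^{1/q-1/2}A\le CN^\alpha$.

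Given $g\in L^1$ and $\lambda>0$, put $\tau=\lambda/(N^{1/2}A)$. Let $\calI$ be the collection of maximal dyadic intervals on which the average of $|g|$ exceeds $\tau$, and let $E$ be their union. Then $|E|\le\|g\|_{L^1}/\tau$. Define
\[
\mfb_I=1_Ig-\Pi_Ig,\qquad\mfg=g-\sum_{I\in\calI}\mfb_I.
\]
By maximality $\|1_Ig\|_{L^1}\le2\tau|I|$, so \eqref{bern} gives $\|\Pi_Ig\|_{L^2}^2\le2N\tau\|1_Ig\|_{L^1}$. Since $|g|\le\tau$ almost everywhere outside $E$, it follows that $\|\mfg\|_{L^2}^2\le2N\tau\|g\|_{L^1}$.

We claim that $T_{m_k}\mfb_I$ is supported in $I$ for every $k$. Let $|I|=2^j$. If $k\le j$, then $m_k$ is a linear combination of indicators of dyadic intervals of length $2^{-j}$, and the claim follows from \eqref{local}. If $k>j$, then $\Pi_j\mfb_I=0$ and \eqref{support} give $T_{m_k}\mfb_I=T_{m_j}\mfb_I$, which returns us to the first case.

Thus $T^*g=T^*\mfg$ almost everywhere outside $E$, and
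\[
|\{T^*g>\lambda\}|\le|E|+A^2\lambda^{-2}\|\mfg\|_{L^2}^2\le3N^{1/2}A\lambda^{-1}\|g\|_{L^1}.\qedhere
\]
\end{proof}

\section{Decomposition into trees}\label{treesection}

Fix an integer $L\ge1$ and let $\bP_0$ be the finite set of bitiles contained in the square $Q=[0,2^L)^2$. Throughout this section $|f|\le1_F$, where $F$ has finite measure. For a tile $t\subset Q$ and a bitile $P\in\bP_0$ put
\[
a(t)=|I_t|^{-1/2}|\ip{f}{\phi_t}|,\qquad\sigma(P)=\max\{a(t):t\subset Q,\ P\le t\}.
\]
By \eqref{local}, $a(t)$ is the value of $|f_{\omega_t}|$ on $I_t$, and $a(t)\le|F\cap I_t|/|I_t|\le1$. For $n\ge1$ define
\[
\bP_n=\{P\in\bP_0:2^{-n}<\sigma(P)\le2^{1-n}\}.
\]
Since $P\le P_l$ and $P\le P_u$, we have
\begin{equation}\label{small}
|f_{\omega_{P_l}}|,\ |f_{\omega_{P_u}}|\le2^{1-n}\quad\text{on }I_P,\qquad\text{for }P\in\bP_n.
\end{equation}
For the same reason, a bitile of $\bP_0$ lying in no $\bP_n$ has $\ip{f}{\phi_{P_l}}=0$. Moreover $P\le P'$ implies $\sigma(P)\ge\sigma(P')$, so $\bP_n$ is convex: it contains any bitile which lies between two of its members.

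Let $\bt_n$ be the set of maximal elements of $\{t\subset Q:a(t)>2^{-n}\}$, and write $\xi_t=\inf\omega_t$. Each $P\in\bP_n$ satisfies $P\le t$ for some $t\in\bt_n$. In other words, $\bP_n$ is covered by the possibly overlapping trees
\[
\bP_{n,t}=\{P\in\bP_n:P\le t\},\qquad t\in\bt_n.
\]
Fix $r>2$. The quantities to be estimated are
\[
N_n=\sum_{t\in\bt_n}1_{I_t},\qquad V_n(x)=\sup_\xi\|m^n_k(\xi,x)\|_{V^r_k},
\]
where
\[
m^n_k(\xi,x)=\sum_{P\in\bP_n,\ |I_P|\le2^k}c_P(x)1_{\omega_{P_u}}(\xi),\qquad
c_P=\ip{f}{\phi_{P_l}}\phi_{P_l}=1_{I_P}f_{\omega_{P_l}}.
\]

\subsection{The number of trees}

\begin{lemma}\label{countlemma}
For $0<v<\infty$,
\[
\int N_n^v\le C\,2^{n\max(2v,\,1+v)}|F|.
\]
\end{lemma}

\begin{proof}
The tiles of $\bt_n$ are incomparable, hence disjoint. For each dyadic interval $J$, Bessel's inequality gives
\begin{equation}\label{packing}
\sum_{t\in\bt_n,\ I_t\subset J}|I_t|\le4^n\sum_{t\in\bt_n}|\ip{1_Jf}{\phi_t}|^2\le4^n|F\cap J|.
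\end{equation}
If $v$ is a positive integer, we expand the power, order the intervals by inclusion, and use \eqref{packing} $v$ times:
\[
\int N_n^v\le v!\sum_{\substack{t_1,\dots,t_v\in\bt_n\\ I_{t_1}\supset\dots\supset I_{t_v}}}|I_{t_v}|\le v!\,4^{nv}|F|.
\]
Also $N_n$ vanishes outside $\{M1_F>2^{-n}\}$, a set of measure at most $2^n|F|$. This serves as the case $v=0$, and H\"older's inequality between consecutive integers gives the remaining cases.
\end{proof}

\subsection{Variation in the truncation parameter}

\begin{lemma}\label{treelemma}
For $1<v<\infty$,
\[
\int V_n^v\le C\,2^{-nv}4^n|F|.
\]
\end{lemma}

\begin{proof}
We first treat one tree at its top frequency. For $t\in\bt_n$ put $w=w_{\xi_t}$ and
\[
Y_{t,k}=\sum_{\substack{P\in\bP_{n,t},\ |I_P|\le2^k\\ \xi_t\in\omega_{P_u}}}c_P,\qquad
h=\sum_{P\in\bP_{n,t}}\Delta_{I_P}[wf].
\]
Every $P\in\bP_{n,t}$ has $\xi_t\in\omega_P$, and so is determined by $I_P$. Let $|I_P|=2^j$ and let $\omega'$ be the half of $\omega_P$ containing $\xi_t$. By \eqref{local} and \eqref{small}, on $I_P$ we have
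\begin{equation}\label{averages}
wD_{j-1}[wf]=f_{\omega_P},\qquad wD_j[wf]=f_{\omega'},\qquad|f_{\omega_P}|,\ |f_{\omega'}|\le2^{2-n}.
\end{equation}
By convexity, the scales $j$ of those $P\in\bP_{n,t}$ with $x\in I_P$ form an interval $j_0\le j\le j_1$, if there are any. The sum defining $h(x)$ then telescopes to $D_{j_0-1}[wf](x)-D_{j_1}[wf](x)$. Hence $|h|\le2^{3-n}1_{I_t}$.

When $\xi_t\in\omega_{P_u}$, \eqref{averages} also shows that
\[
c_P=1_{I_P}(f_{\omega_P}-f_{\omega_{P_u}})=w\Delta_{I_P}[wf]=w\Delta_{I_P}h.
\]
We may therefore apply \eqref{haar} to obtain
\begin{equation}\label{onetree}
\|Y_{t,k}(x)\|_{L^v_x(V^r_k)}\le C\,2^{-n}|I_t|^{1/v}.
\end{equation}

Now fix any $x$ and $\xi$. Among the bitiles of $\bP_n$ with $(x,\xi)\in P_u$, let $P'$ have the longest time interval. (If there are none, then $m^n_k(\xi,x)=0$ for all $k$.) Choose $t\in\bt_n$ with $P'\le t$, so that $x\in I_t$ and $\xi,\xi_t\in\omega_{P'}$.

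If $P$ is a bitile with $x\in I_P$ and $|I_P|<|I_{P'}|$, then $\omega_{P_u}$ either contains $\omega_{P'}$ or is disjoint from it. So $\xi\in\omega_{P_u}$ if and only if $\xi_t\in\omega_{P_u}$, and in that case $P\le P'\le t$. Consequently
\[
m^n_k(\xi,x)=Y_{t,k}(x)\qquad\text{for }2^k<|I_{P'}|.
\]
After this the sequence $m^n_k(\xi,x)$ makes one jump, equal to $c_{P'}(x)$, and is then constant. By \eqref{small} its $V^r$ norm is at most $\|Y_{t,k}(x)\|_{V^r_k}+2^{2-n}$. Thus
\[
V_n(x)^v\le\sum_{t\in\bt_n}1_{I_t}(x)\big(\|Y_{t,k}(x)\|_{V^r_k}+2^{2-n}\big)^v.
\]
Integrate, and use \eqref{onetree} and \eqref{packing} with $J=[0,2^L)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsection}

The hypotheses allow us to choose $\alpha$ with
\[
\frac1q-\frac12<\alpha<\min\Big(\frac12,\,1-\frac1p\Big).
\]
Take $r$ from Proposition \ref{multprop}. With $\bP_0$ as in Section \ref{treesection}, consider the sublinear operator
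\[
\calC_L[f](x)=\Big\|\sum_{P\in\bP_0,\ |I_P|\le2^k}\ip{f}{\phi_{P_l}}\phi_{P_l}(x)1_{\omega_{P_u}}(\xi)\Big\|_{M^{q,*}_{\xi,k}}.
\]
Suppose first that $|f|\le1_F$. Fix $x$ and $n$, and let $\Xi=\{\xi_t:t\in\bt_n,\ x\in I_t\}$, which has at most $N_n(x)$ elements. If $\Xi$ is empty, then $m^n_k(\cdot,x)=0$. Otherwise the sequence $m^n_k(\cdot,x)$ is adapted to $\Xi$. Indeed, (a) and (c) are immediate. For (b), a bitile $P\in\bP_n$ with $x\in I_P$ and $|I_P|=2^{k+1}$ has $|\omega_P|=2^{-k}$ and lies below some $t\in\bt_n$. Then $\xi_t\in\Xi\cap\omega_P$, so $\omega_P\subset U_k$. Proposition \ref{multprop} now yields the pointwise bound
\[
\calC_L[f]\le C\sum_{n\ge1}N_n^\alpha V_n.
\]

Let $1<\theta<\infty$ and let $\theta'$ be the conjugate exponent. By H\"older's inequality and Lemmas \ref{countlemma} and \ref{treelemma},
\[
\int(N_n^\alpha V_n)^p\le\Big(\int N_n^{\alpha p\theta'}\Big)^{1/\theta'}\Big(\int V_n^{p\theta}\Big)^{1/\theta}\le C\,2^{-\gamma n}|F|,
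\]
where
\[
\gamma=p-\max(2\alpha p,\,1+\alpha p)-\frac2\theta.
\]
Our choice of $\alpha$ makes $\gamma$ positive when $\theta$ is large. Summing over $n$ gives $\|\calC_L[f]\|_{L^p}\le C|F|^{1/p}$. For fixed $q$ this holds for all $p$ in an open interval, namely $1<p<\infty$ with $\frac1p<\frac32-\frac1q$. By restricted-type interpolation,
\[
\|\calC_L[f]\|_{L^p}\le C\|f\|_{L^p}
\]
for all such $p$ and all $f\in L^p$, uniformly in $L$.

It remains to let $L\to\infty$. When $x,\xi<2^L$ and $k\le L$, the sum in the definition of $\calC_L$ equals $\calS_{k+1}[f](\xi,x)$. The transform of a step function $g$ is supported in $[0,2^L)$ for all large $L$. Testing on such $g$ and on finitely many $k$ at a time, we get
\[
\|\calS_k[f](\xi,x)\|_{M^{q,*}_{\xi,k}}\le\liminf_{L\to\infty}\calC_L[f](x).
\]
Fatou's lemma completes the proof.\qed

\section{Variation-norm estimates}\label{varsection}

The Calder\'on-Zygmund argument for Proposition \ref{multprop} and the argument of Section \ref{proofsection} work equally well with $\|T_{m_k}g\|_{V^s_k}$ in place of $T^*g$. To prove Theorem \ref{mainvar}, it therefore suffices to extend Lemmas \ref{projlemma} and \ref{L2lemma} to $V^s_k$. We do so by lowering the two stopping thresholds by a power of $N$.

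Fix $\rho\in(2,s)$ and an integer $c\ge\rho/(s-\rho)$. Every sequence $a$ satisfies
\begin{equation}\label{interp}
\|a\|_{V^s}\le C\|a\|_{\ell^\infty}^{1-\rho/s}\|a\|_{V^\rho}^{\rho/s}\le C\big(N^c\|a\|_{\ell^\infty}+N^{-1}\|a\|_{V^\rho}\big).
\end{equation}
Put $\calV g=N^{-1}\sum_{\xi\in\Xi}\|D_k[w_\xi g]\|_{V^\rho_k}$, so that $\|\calV g\|_{L^2}\le C\|g\|_{L^2}$ by \eqref{lep}. If the multipliers $n_k$ satisfy (a), then by \eqref{local}
\[
\Pi_kT_{n_k}g=\sum_{\xi\in\Xi}\chi_\xi(k)n_k(\xi)w_\xi D_k[w_\xi g].
\]
Here $\chi_\xi(k)$ is $1$ if $\xi$ is the least point of $\Xi$ in its dyadic interval of length $2^{-k}$, and $0$ otherwise. As $\chi_\xi$ is monotone and the $V^\rho$ norm is submultiplicative,
\begin{equation}\label{crude}
\|\Pi_kT_{n_k}g\|_{V^\rho_k}\le2N\max_{\xi\in\Xi}\|n_k(\xi)\|_{V^\rho_k}\,\calV g.
\end{equation}

\begin{lemma}\label{projvar}
Lemma \ref{projlemma} holds with $\|\Pi_kg\|_{V^s_k}$ in place of $\Pi^*g$.
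\end{lemma}

\begin{proof}
Run the construction in Lemma \ref{projlemma} with threshold $N^{-c}\lambda$ for $N^{1+2c}$ generations, defining $E$ by the last of them. As before, $|E|\le\lambda^{-2}\|g\|_{L^2}^2$. For $y\notin E$, the index $i=i(k)$ in \eqref{approx} is monotone in $k$, and $h_{i(k)}(y)=\Pi_{k'}g(y)$ with $k'$ a monotone function of $k$. The sequence $\Pi_kg(y)-h_{i(k)}(y)$ is bounded by $N^{-c}\lambda$. By \eqref{crude} with $n_k=1$, its $V^\rho$ norm is at most $4N\calV g(y)$. So \eqref{interp} gives
\[
\|\Pi_kg(y)\|_{V^s_k}\le\|h_i(y)\|_{V^2_i}+C\lambda+C\calV g(y).
\]
Inequality \eqref{RM} remains true with $\|h_i\|_{V^2_i}$ in place of $\max_i|h_i|$ \cite{LL}, and the lemma follows from Chebyshev's inequality.
\end{proof}

\begin{lemma}
Lemma \ref{L2lemma} holds with $\|T_{m_k}g\|_{V^s_k}$ in place of $T^*g$, and with $r$ depending also on $s$.
\end{lemma}

\begin{proof}
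Take $2<r\le\min(3,\rho)$ and select the $k_i$ with threshold $N^{-1-c}$. Then $k_{2^\ell}=\infty$, where $2^\ell$ is the least power of two exceeding $N^{4+3c}$. Write $i(k)$ for the index in \eqref{three}. The first term of \eqref{three} does not depend on $k$. The last term is bounded by $N^{-c}Mg$, and by \eqref{crude} its $V^\rho_k$ norm is at most $4N\calV g$. By \eqref{interp}, its $V^s_k$ norm is at most $C(Mg+\calV g)$.

The middle term is, up to sign, $\sum_B1_{K_B}(k)\Pi_kT_{\mu_B}g$, where $K_B$ is the set of $k$ for which $B$ is a maximal block in $[i(k),2^\ell)$. Each $K_B$ is an interval of integers, and these intervals are disjoint for distinct blocks of equal length. Grouping the blocks by length, we see that the $V^s_k$ norm of this term is at most
\[
C(\ell+1)\Big(\sum_BG_B^s\Big)^{1/s},\qquad\text{where }G_B=\|\Pi_kT_{\mu_B}g\|_{V^s_k}.
\]
Since $s>2$, Lemma \ref{projvar} gives, for every $\tau>0$,
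\begin{align*}
\Big|\Big\{\sum_BG_B^s>\tau^s\Big\}\Big|
&\le\sum_B\Big(|\{G_B>\tau\}|+\tau^{-s}\int_{\{G_B\le\tau\}}G_B^s\Big)\\
&\le C\log^2(2N)\,\tau^{-2}\sum_B\|T_{\mu_B}g\|_{L^2}^2.
\end{align*}
Take $\tau=\lambda/(\ell+1)$, apply \eqref{blocks}, and choose $r$ with $(4+3c)(1-2/r)<\epsilon$.
\end{proof}

This completes the proof of Theorem \ref{mainvar}.

\begin{thebibliography}{99}

\bibitem{B} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{69} (1989), 5--45.

\bibitem{Bu} D. L. Burkholder, \emph{Martingale transforms}, Ann. Math. Statist. \textbf{37} (1966), 1494--1504.

\bibitem{CRS} R. Coifman, J. L. Rubio de Francia, and S. Semmes, \emph{Multiplicateurs de Fourier de $L^p(\rea)$ et estimations quadratiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988), 351--354.

\bibitem{D} C. Demeter, \emph{A guide to Carleson's theorem}, arXiv:1210.0886.

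\bibitem{DLTT} C. Demeter, M. Lacey, T. Tao, and C. Thiele, \emph{Breaking the duality in the return times theorem}, Duke Math. J. \textbf{143} (2008), 281--355.

\bibitem{DLTTw} C. Demeter, M. Lacey, T. Tao, and C. Thiele, \emph{The Walsh model for $M_2^*$ Carleson}, Rev. Mat. Iberoam. \textbf{24} (2008), 721--744.

\bibitem{DTT} C. Demeter, T. Tao, and C. Thiele, \emph{Maximal multilinear operators}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4989--5042.

\bibitem{KL} B. Krause and M. Lacey, \emph{Sparse bounds for maximally truncated oscillatory singular integrals}, arXiv:1701.05249.

\bibitem{L} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{36} (1976), 295--316.

\bibitem{LL} A. Lewko and M. Lewko, \emph{Estimates for the square variation of partial sums of Fourier series and their rearrangements}, J. Funct. Anal. \textbf{262} (2012), 2561--2607.

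\bibitem{NOT} F. Nazarov, R. Oberlin, and C. Thiele, \emph{A Calder\'on-Zygmund decomposition for multiple frequencies and an application to an extension of a lemma of Bourgain}, Math. Res. Lett. \textbf{17} (2010), 529--545.

\bibitem{O} R. Oberlin, \emph{Bounds on the Walsh model for $M^{q,*}$ Carleson and related operators}, Rev. Mat. Iberoam. \textbf{29} (2013), 829--857; arXiv:1110.1067.

\bibitem{OT} R. Oberlin and C. Thiele, \emph{New uniform bounds for a Walsh model of the bilinear Hilbert transform}, Indiana Univ. Math. J. \textbf{60} (2011), 1693--1712.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
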